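\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SO}{\ensuremath{\mathsf{SO(3)}}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\pt}{{\cdot}}
\newcommand{\View}{\mathcal{T}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}

\title{\LARGE \bf Global Exponential Attitude Synchronization on $\SO$\\ over Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
This paper determines which networks of rigid bodies can reach a common attitude from every initial condition, using relative attitude measurements. For a fixed directed network, this is possible if and only if the network has a spanning tree and no quotient of its root component has a nontrivial symmetry. When the condition fails, no deterministic hybrid controller succeeds, even if it is designed for that network and its communication is unlimited. When the condition holds, a single asynchronous hybrid controller achieves robust, global exponential synchronization. It needs an upper bound on the number of bodies, but it knows neither the graph nor the inertias. The condition can be tested in polynomial time, and it holds for some networks in which neither a leader nor a spanning tree can be elected.
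\end{abstract}

\section{Introduction}

Continuous feedback cannot stabilize an attitude globally~\cite{BhaBer}. For a single rigid body, hysteresis removes this obstruction. It gives robust global asymptotic stability~\cite{MaySanTee,MayTee}, and it has been refined to give global exponential stability~\cite{Lee,BerAbdTay}. It is natural to ask whether hybrid feedback does the same for a group of bodies that see only their attitudes relative to each other.

Work on this question falls into two groups. The first allows general graphs and gives up sure convergence. The usual gradient law can have stable twisted equilibria~\cite{Mar}, but almost global or almost sure results are obtained with auxiliary variables~\cite{SarSepLeo}, reshaped potentials~\cite{TroAfsVid}, or random gossip~\cite{SarTun}. The second group obtains robust global convergence by hybrid feedback, and assumes an undirected acyclic graph~\cite{MayShe,BouTay}. Related hybrid designs exist for poses~\cite{LinWan}. For leader--follower networks, \cite{LiFenTay} proves an almost global result on acyclic graphs and leaves the global problem open. If every body has its own serial number, a spanning tree can be elected first. Without such identifiers, it appears to have been unknown which networks with cycles admit a global solution.

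This paper answers the question for all fixed directed networks. A network admits a globally synchronizing controller exactly when it is \emph{twist-free}, a combinatorial property given in Definition~\ref{def:TF}. The result has three main features.

First, it isolates an obstruction that hybrid feedback cannot remove. A ring of identical bodies is already a counterexample, so the results for trees cannot be extended to all connected graphs.

Second, this obstruction is the only one. A single controller works on every twist-free network of at most $n$ bodies, and so it succeeds whenever any controller does. The convergence is exponential from all initial states, including those of the controller. No common clock or inertial attitude sensor is used, and the closed loop has the standard robustness of well-posed hybrid systems.

Third, the solution is not a reduction to trees. Bodies may remain indistinguishable forever and still agree on an attitude. The key step is a rigidity estimate: in a twist-free network, bodies that cannot be told apart by quantized measurements must have nearly the same frame.

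Several tools come from other areas. Symmetry arguments and views originate in the theory of anonymous networks~\cite{Ang,YamKam,BolVig}, where they characterize discrete tasks such as leader election. Reset waves are standard in self-stabilization~\cite{Dol}. Cyclic symmetries of quotient networks also govern rigid phase shifts in coupled cell systems~\cite{GolRomWan}. The contributions here are the criterion for attitude synchronization, the rigidity estimate, and the robust exponential controller built on it.

Section~\ref{sec:PF} states the problem. Section~\ref{sec:Obs} proves necessity, and Section~\ref{sec:GES} proves sufficiency. Section~\ref{sec:Ex} applies the criterion to examples.

\section{Problem Formulation}\label{sec:PF}

\subsection{Attitude Dynamics}

There are $N\geq2$ rigid bodies, called agents and indexed by $V=\{1,\ldots,N\}$. Agent $i$ has attitude $R_i\in\SO$, body angular velocity $\Omega_i$, positive definite inertia $J_i$, and control moment $u_i$, with
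\begin{align}
J_i\dot\Omega_i+\Omega_i\times J_i\Omega_i=u_i,\qquad \dot R_i=R_i\hat\Omega_i,\label{eqn:dyn}
\end{align}
where $\hat xy=x\times y$. Let $d(R,R')\in[0,\pi]$ be the rotation angle of $R^TR'$. This metric is invariant under left and right multiplication. The rotation defined by a unit quaternion $q=(q_0,q_v)$ is written $\mathcal{R}(q)$. Quaternions appear only inside the controller.

\subsection{Attitude Synchronization Problem}

Each agent has a \emph{type} $\ell(i)$ from a finite set. The type contains everything that is built into the agent, such as its gains, the orientation of its links, or a serial number if it has one. It also fixes the number of its sensing channels, or \emph{ports}, which is less than $N$. Port $a$ of agent $i$ points to an agent denoted by $i\pt a$. For a word $w$ of ports, $i\pt w$ is the agent reached by following them in order, and $|w|$ is the length of $w$.

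A set of agents is \emph{closed} if no port points out of it. The network is \emph{rooted} if some agent can be reached from every agent, i.e., if the information flow has a spanning tree. The set $V_0$ of all such agents is the \emph{root component}. It is closed and strongly connected, and it lies in every nonempty closed set. For a connected undirected graph, $V_0=V$.

Agent $i$ has a controller state $\xi_i$ in a closed subset $\Xi$ of a Euclidean space, and it has access to the data
\begin{align*}
y_i=\big(\Omega_i,\ \xi_i,\ (R_i^TR_{i\pt a},\,\Omega_{i\pt a},\,\xi_{i\pt a})_a\big).
\end{align*}
A \emph{protocol} assigns to each type a hybrid controller~\cite{GoeSanTee}
\begin{alignat*}{2}
u_i&=\kappa(y_i),\quad \dot\xi_i=f(y_i),&\qquad y_i&\in\mathcal{C},\\
\xi_i^+&\in g(y_i),& y_i&\in\mathcal{D}.
\end{alignat*}
The maps $\kappa,f$ are locally Lipschitz. The closed sets $\mathcal{C},\mathcal{D}$ cover all data, $g(y_i)$ is a nonempty subset of $\Xi$ on $\mathcal{D}$, and flows outside $\mathcal{D}$ do not leave $\Xi$. The network may flow when all data are in $\mathcal{C}$. Any nonempty set of agents with data in $\mathcal{D}$ may jump simultaneously.

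\begin{definition}
A protocol \emph{synchronizes} the network if every maximal solution exists for all $t\geq0$ and satisfies $d(R_i,R_j)\to0$ for all $i,j$.
\end{definition}

The goal is to decide when such a protocol exists, and then to make the convergence exponential and robust. The answer is expressed in the following terms.

\begin{definition}\label{def:TF}
A \emph{congruence} is an equivalence relation on agents such that $i\sim j$ implies $\ell(i)=\ell(j)$ and $i\pt a\sim j\pt a$ for each port $a$. Its classes form a \emph{quotient} network, with $[i]\pt a=[i\pt a]$. A \emph{symmetry} of a network is a permutation $\sigma$ that preserves types and satisfies $\sigma(i\pt a)=\sigma(i)\pt a$. A network is \emph{twist-free} if it is rooted and no quotient of $V_0$, including $V_0$ itself, has a symmetry other than the identity.
\end{definition}

In a strongly connected network, a symmetry that fixes one agent fixes all of them. Applying this to its powers shows that all of its orbits have the same size.

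\section{Obstruction to Global Synchronization}\label{sec:Obs}

\begin{prop}\label{prop:Obs}
Suppose that agents of equal type have equal inertia. If the network is not twist-free, then no protocol synchronizes it.
\end{prop}

\begin{proof}
Fix a protocol, and a single-valued selection of $g$ for each type. Each initial state has a unique \emph{prompt} solution, defined as follows. It flows while no agent has data in $\mathcal{D}$. Otherwise, all agents with data in $\mathcal{D}$ jump at once according to the selection. This solution is maximal. Along it, the motion of a closed set depends only on the initial state of that set. Multiplying the initial attitudes of the set on the left by a fixed rotation multiplies its later attitudes by the same rotation.

If the network is not rooted, it has two disjoint nonempty closed sets. Take an initial state, and form another by rotating the attitudes of only the second set by a fixed nontrivial rotation. The two prompt solutions cannot both synchronize.

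Now let a quotient of $V_0$ have a symmetry $\sigma$ of order $p\geq2$, and let $P$ be a rotation through $2\pi/p$. Consider the states that satisfy
\begin{align}
R_j=P^mR_i,\qquad \Omega_j=\Omega_i,\qquad \xi_j=\xi_i\label{eqn:twist}
\end{align}
whenever $i,j\in V_0$ and $[j]=\sigma^m[i]$. Such states exist, because every orbit of $\sigma$ has $p$ elements.

If $[j]=\sigma^m[i]$, then $[j\pt a]=\sigma^m[i\pt a]$. Hence \eqref{eqn:twist} gives $R_j^TR_{j\pt a}=R_i^TR_{i\pt a}$ and $y_j=y_i$. The two agents have the same type and inertia. So the vector field is tangent to the set \eqref{eqn:twist}, and the jumps of a prompt solution preserve that set. Thus \eqref{eqn:twist} holds for all time, and $d(R_i,R_j)=2\pi/p$ whenever $[j]=\sigma[i]$.
\end{proof}

The bodies in this proof may start at rest, with any controller initialization that depends only on the type. In the presence of noise, the failure is not limited to exactly twisted attitudes. Let $E_i$ be constant rotations within $\varepsilon$ of $I$. The attitudes $E_iR_i(t)$ satisfy \eqref{eqn:dyn} with the same moments, and their relative attitudes differ from the twisted ones by at most $2\varepsilon$. Measurement errors of that size therefore keep them apart forever.

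\section{Global Exponential Synchronization}\label{sec:GES}

Throughout this section, $n\geq N$ is an integer known to all agents. We first show that coarse relative measurements determine an approximate common frame. This is then used to reset a local averaging law.

\subsection{A Common Frame from Quantized Measurements}

Let each agent have a frame $G_i\in\SO$, and let each port have a \emph{label} $\gamma_{ia}$ from a finite subset of $\SO$. The \emph{view} of depth $k$ is the tree defined by
\begin{align*}
\View_i^0=\big(\ell(i),(\gamma_{ia})_a\big),\qquad
\View_i^{k+1}=\big(\View_i^0,(\View^k_{i\pt a})_a\big).
\end{align*}
Call $c(i)=\View_i^n$ the \emph{color} of $i$, and write $i\sim j$ if $c(i)=c(j)$. The partitions by views of depths $0,1,2,\ldots$ refine each other, and they are constant after the first step with no refinement. That step occurs by depth $N$, so $\sim$ is a congruence.

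Let $\gamma_i(w)$ be the ordered product of the labels along the walk $w$ from $i$. Then $\gamma_i(w)=\gamma_j(w)$ whenever $i\sim j$.

Let $s(j)$ be the number of distinct colors $c(j\pt w)$ with $|w|\leq n$. Fix total orders on colors and on words, and order the \emph{keys} $(s(j),c(j))$ lexicographically. Among the words of length at most $n$, let $w_i$ be the first one that minimizes the key of $i\pt w_i$. Define
\begin{align}
\Gamma(\View_i^{3n})=\gamma_i(w_i).\label{eqn:Gamma}
\end{align}
The right side is determined by the tree $\View_i^{3n}$. The same recipe defines $\Gamma$ on every tree of depth $3n$, whether or not it is a true view.

\begin{prop}\label{prop:Frame}
Suppose that the network is twist-free, and that
\begin{align*}
d(G_i^TG_{i\pt a},\gamma_{ia})\leq\eta\leq\frac{1}{2n^3}
\end{align*}
for all $i,a$. Then there is $r\in V_0$ such that
\begin{align*}
d\big(G_i\Gamma(\View_i^{3n}),\,G_r\big)\leq5n\eta\qquad\text{for all } i\in V.
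\end{align*}
\end{prop}

\begin{proof}
By the invariance of $d$ and the triangle inequality,
\begin{align}
d\big(G_{i\pt w},\,G_i\gamma_i(w)\big)\leq|w|\eta.\label{eqn:walk}
\end{align}

We first find a gap in the possible distances between agents of equal color. Let $i,j\in V_0$ with $i\sim j$. Choose $w$ with $|w|\leq n$ and $i\pt w=j$, and let $\theta$ be the rotation angle of $\gamma=\gamma_i(w)$. By \eqref{eqn:walk}, $|d(G_i,G_j)-\theta|\leq n\eta$.

The agents $i\pt w^k$, $0\leq k\leq n$, all have the color of $i$, and two of them coincide. So one of them, say $x$, satisfies $x\pt w^m=x$ for some $1\leq m\leq n$. Then \eqref{eqn:walk} gives $d(\gamma^m,I)\leq mn\eta$, and $\theta$ is within $n\eta$ of a multiple of $2\pi/m$. It follows that $d(G_i,G_j)$ is either at most $2n\eta$ or at least $2\pi/n-2n\eta$. The latter number exceeds $8n^2\eta$, since $10n^2\eta\leq5/n$. Therefore, on $V_0$,
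\begin{align}
i\sim j,\ \ d(G_i,G_j)\leq8n^2\eta\ \ \Rightarrow\ \ d(G_i,G_j)\leq2n\eta.\label{eqn:gap}
\end{align}

For $i,j\in V_0$, write $i\approx j$ if $i\sim j$ and $d(G_i,G_j)\leq2n\eta$. This relation is transitive by \eqref{eqn:gap}. For $i\sim j$ we also have $d(G_{i\pt a},G_{j\pt a})\leq d(G_i,G_j)+2\eta$, so \eqref{eqn:gap} shows that $\approx$ is a congruence.

Next, we show that $\approx$ and $\sim$ agree on $V_0$. Let $i\sim j$ in $V_0$, and put
\begin{align*}
P=G_jG_i^T,\qquad \mathcal{P}=\{(i\pt w,\,j\pt w)\,:\,w\text{ a word}\}.
\end{align*}
There are at most $n^2$ pairs, so each pair $(x,z)\in\mathcal{P}$ is reached by a word of length at most $n^2$. By \eqref{eqn:walk}, $d(G_z,PG_x)\leq2n^2\eta$. If $(x,z),(x',z')\in\mathcal{P}$ and $x\approx x'$, then $z\sim z'$ and
\begin{align*}
d(G_z,G_{z'})\leq4n^2\eta+2n\eta\leq8n^2\eta.
\end{align*}
Hence $z\approx z'$ by \eqref{eqn:gap}.

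By strong connectivity, every agent of $V_0$ occurs in $\mathcal{P}$ as a first entry and as a second entry. Thus $\sigma[x]=[z]$ defines a map of the finite quotient $V_0/{\approx}$ onto itself. It is a permutation that preserves types and commutes with ports, so it is a symmetry. As the network is twist-free, $\sigma$ is the identity, and $i\approx j$.

Finally, let $r$ have the least color in $V_0$. Every agent reaches all of $V_0$ within $n$ steps. So $s(j)$ is at least the number of colors in $V_0$. Equality holds for $j\in V_0$, and it forces $c(j)$ to be one of those colors. Consequently, for each $i\in V$, the agent $j=i\pt w_i$ has the color of $r$.

Choose $w$ with $|w|\leq n$ and $j\pt w\in V_0$. Then $j\pt w\approx r\pt w$ by the preceding step, and \eqref{eqn:walk} gives $d(G_j,G_r)\leq4n\eta$. Applying \eqref{eqn:walk} to $w_i$ completes the proof.
\end{proof}

Different agents may select different reference agents $i\pt w_i$. The proposition shows that this does no harm, which is why no leader is needed.

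\subsection{Hybrid Controller}

Set
\begin{align*}
\rho=\frac{1}{8n},\qquad \epsilon=\frac{1}{400n^3},
\end{align*}
and fix a finite set $\mathcal{N}\subset\SO$ that has a point within $\epsilon$ of every rotation. The state of agent $i$ consists of a timer $\tau_i\in[0,1]$, a counter $h_i\in\{0,\ldots,20n\}$, a unit quaternion $q_i$, a rotation $A_i$, labels $\gamma_{ia}\in\mathcal{N}$, and a tree $\View_i$ of depth $3n$. Its \emph{working frame} and \emph{saved frame} are
\begin{align*}
F_i=R_i\mathcal{R}(q_i),\qquad G_i=R_iA_i.
\end{align*}
The agent does not know these two frames. It can, however, compute $F_i^TF_{i\pt a}$ and $G_i^TG_{i\pt a}$ from $y_i$, and it can carry out the updates below by changing $q_i$ and $A_i$.

For any gains $k_R,k_\Omega>0$, the flow is
\begin{gather}
u_i=k_R\,q_{i,v}-k_\Omega\Omega_i,\label{eqn:u}\\
\dot q_i=-\tfrac12(0,\Omega_i)\,q_i,\quad \dot A_i=-\hat\Omega_iA_i,\quad \dot\tau_i=-1,\label{eqn:flow}
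\end{gather}
with the other variables constant. Both $F_i$ and $G_i$ are constant along flows, whatever the motion of the body.

When $\tau_i=0$, the agent \emph{wakes} and applies the rules below. Quantities without a superscript $+$ are those before the jump. Where two conditions overlap, either action is allowed.

\begin{enumerate}
\item \emph{Counter.} Let $m_i=\max_a\{0,\,h_i-1,\,h_{i\pt a}-1\}$. If $m_i>0$, set $h_i^+=m_i$. If $m_i=0$, set $h_i^+=0$ when $d(F_i,F_{i\pt a})\leq\rho$ for all $a$, and raise an \emph{alarm}, $h_i^+=20n$, when $d(F_i,F_{i\pt a})\geq\rho$ for some $a$.

\item \emph{Frames.} If $h_i^+=0$, \emph{average}:
\begin{align}
F_i^+=G_i^+=F_i\,\mathcal{R}\Big(\frac{1+\sum_ap_a}{\|1+\sum_ap_a\|}\Big),\label{eqn:avg}
\end{align}
where $p_a$ is the unit quaternion of $F_i^TF_{i\pt a}$ with positive scalar part. If $0<h_i^+<4n$, keep both frames. If $h_i^+\geq4n$, keep $G_i$ and set $F_i^+=G_i\Gamma(\View_i)$.

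\item \emph{Labels.} If $0<h_i^+<16n$, keep all labels. Otherwise, check the error $d(G_i^TG_{i\pt a},\gamma_{ia})$ of each label. Keep the label if its error is at most $3\epsilon$. Replace it by a point of $\mathcal{N}$ with error at most $\epsilon$ if its error is at least $3\epsilon$.

\item \emph{View.} Let $\View_i^+$ have the root $(\ell(i),(\gamma_{ia}^+)_a)$, and let its subtrees be the $\View_{i\pt a}$ cut to depth $3n-1$.

\item \emph{Sign and timer.} Represent $F_i^+$ by a quaternion $q_i^+$ with nonnegative scalar part, and set $\tau_i^+=1$.
\end{enumerate}

The moment \eqref{eqn:u} with a switched sign is a sampled form of the law in~\cite{MaySanTee}. The timers have arbitrary phases. A \emph{round} is a unit time interval at whose endpoints no agent wakes, so each agent wakes exactly once in it. Define
\begin{gather*}
D_S=\max_{i,j\in S}d(F_i,F_j),\\
W_i=\tfrac12\Omega_i^TJ_i\Omega_i+k_R\|q_i-1\|^2.
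\end{gather*}

\begin{prop}\label{prop:Est}
The following properties hold in a rooted network.
\begin{enumerate}
\item[(i)] Let $S$ be a nonempty closed set with $D_S(t_0)\leq1$. As long as each wake in $S$ averages or keeps $F_i$, any two working frames of $S$, taken at any times after $t_0$, are within $D_S(t_0)$ of each other.
\item[(ii)] If in addition each wake in $S$ averages, then
\begin{align*}
D_S(t)\leq c_1e^{-c_2(t-t_0)}D_S(t_0),
\end{align*}
where $c_1,c_2>0$ depend only on $n$.
\item[(iii)] $W_i$ does not increase along flows. There is $\lambda\in(0,1)$ such that $\sqrt{W_i}$ is multiplied by at most $\lambda$ over the flow between two consecutive wakes of $i$. At a wake, $\sqrt{W_i}$ increases by at most $\frac12\sqrt{k_R}\,d(F_i,F_i^+)$.
\end{enumerate}
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{Stability Analysis}

The synchronization error is measured by
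\begin{align*}
\mathcal{E}=D_V+\max_ih_i+\sum_i\sqrt{W_i}.
\end{align*}
Since $d(R_i,F_i)\leq\pi\|q_i-1\|$, all relative attitudes and angular velocities are bounded by a constant multiple of $\mathcal{E}$. The set $\mathcal{A}=\{\mathcal{E}=0\}$ is compact. On it, the bodies rest at a common attitude.

\begin{prop}\label{prop:GES}
Consider a twist-free network with $N\leq n$ and arbitrary inertias, under the above protocol. Every maximal solution exists for all $t\geq0$, and there are $\lambda_0,\lambda_1>0$ such that
\begin{align}
\mathcal{E}(t)\leq\lambda_0e^{-\lambda_1t}\mathcal{E}(0)\label{eqn:GES}
\end{align}
for all initial states and all solutions.
\end{prop}

\begin{proof}
Each agent wakes once per unit time, and $W_i$ does not increase along flows, so solutions exist for all $t\geq0$.

Call a closed set $S$ \emph{quiet} if all of its counters are zero and $D_S<\rho$. By Proposition~\ref{prop:Est}(i), a quiet set stays quiet, and all of its wakes average. We will show that $V$ becomes quiet within a time that depends only on $n$. Below, ``bounded'' always means bounded in terms of $n$.

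List the strongly connected components, starting from $V_0$, so that the union of the first few is always closed. By induction, it suffices to prove the following claim. Let $S$ be such a union, either empty or quiet, and let $K$ be the next component. Then $S\cup K$ becomes quiet in bounded time.

\emph{Step 1: the labels of $S$.} By Proposition~\ref{prop:Est}(ii), after a bounded time we have $G_i=F_i$ on $S$ and $D_S\leq\epsilon/2$. From then on, each frame of $S$ varies by at most $\epsilon/2$, and each relative frame within $S$ varies by at most $\epsilon$. A label that is replaced keeps an error of at most $2\epsilon$, and it is never replaced again. So the labels of $S$ change at most $n^2$ more times in total. After one more round, their errors are at most $4\epsilon$. We consider only later times.

\emph{Step 2: an interval without alarms.} Suppose that no alarm is raised in $K$ during a long interval. The largest counter in $S\cup K$ drops in each round, so all of these counters vanish after $20n$ rounds. Every later wake in the interval averages.

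In the next round, each working frame moves once, by at most $\rho$. At its wake, each agent is within $\rho$ of the agents to which it points. Hence $d(F_i,F_{i\pt a})\leq2\rho$ at the start of that round. All agents reach a common root within $n$ steps, so $D_{S\cup K}\leq4n\rho<1$. By Proposition~\ref{prop:Est}(ii), there is a bounded $L$ such that any interval of length $L$ without alarms ends with $S\cup K$ quiet.

\emph{Step 3: an alarm.} Suppose that $i\in K$ raises an alarm at time $t_*$. Write $v=t-t_*$, and assume that no label of $S$ changes for $0\leq v\leq23n$.

The counter of $i$ falls by at most one at each wake, so $h_i\geq20n-v$ for $v>0$. More generally, if $j$ reaches $i$ in $k$ steps, then
\begin{align*}
h_j\geq20n-v-k\qquad\text{for }v>k.
\end{align*}
This follows by induction on $k$: the most recent wake of $j$ was at most one time unit ago, and it read the counter of an agent that is one step closer to $i$. The same bound holds for the value $m_j$ at each wake with $v>k$. Thus no alarm is raised in $K$ for $n<v<19n$. In each round without alarms, the largest positive counter drops. Therefore, for $v>n$ and until the next alarm,
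\begin{align}
19n-v\leq h_j\leq\max\{22n-v,\,0\},\qquad j\in K.\label{eqn:count}
\end{align}
This has four consequences.

\begin{itemize}
\item For $n<v<19n$, the counters of $K$ are positive, so its saved frames are constant.
\item For $n<v\leq3n$, they are at least $16n$, so each label of $K$ is checked. For $6n<v<19n$, they lie strictly between $0$ and $16n$, so the labels of $K$ are constant. Their errors are at most $3\epsilon+\epsilon/2$.
\item While all labels of $S\cup K$ are constant, each round makes one more level of its trees correct. Hence $\View_j$ is the true view $\View_j^{3n}$ for $11n<v<19n$.
\item For $11n<v\leq15n$, the counters of $K$ are at least $4n$. So each $j\in K$ sets $F_j=G_j\Gamma(\View_j^{3n})$, and $F_j$ keeps this value while $v<19n$.
\end{itemize}

Apply Proposition~\ref{prop:Frame} to the network $S\cup K$, with $\eta=4\epsilon$ and the saved frames at $v=12n$. For $18n<v<19n$, the working frames of $K$ are within $20n\epsilon$ of $G_r$. If $S$ is nonempty, it contains $r$, and its working frames are within $\epsilon/2$ of $G_r$. Thus
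\begin{align*}
D_{S\cup K}\leq40n\epsilon<\rho.
\end{align*}
For $v>18n$, \eqref{eqn:count} gives $h_j<4n$, so each wake without an alarm averages or keeps the working frame. By Proposition~\ref{prop:Est}(i) and induction over the wakes, $D_{S\cup K}$ stays below $\rho$ and no further alarm is raised. By \eqref{eqn:count}, $S\cup K$ is quiet at $v=23n$.

\emph{Step 4: proof of the claim.} Take $n^2+1$ disjoint time windows of length $L+23n$. By Step 1, the labels of $S$ are constant in one of them. If $K$ raises no alarm in the first $L$ time units of that window, Step 2 applies. Otherwise, Step 3 applies. This proves the claim.

\emph{Step 5: exponential bound.} If $V$ is initially quiet, then Proposition~\ref{prop:Est} bounds $D_V$ and each jump $d(F_i,F_i^+)$ by $c_1e^{-c_2t}\mathcal{E}(0)$, and the counters are zero. Otherwise, $\mathcal{E}(0)\geq\rho$. In that case $V$ is quiet after a bounded time, before which all of these quantities are at most $20n$. In both cases, $D_V$, the counters, and the jumps are at most $c_3e^{-c_2t}\mathcal{E}(0)$ for a constant $c_3$.

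Let $z_k$ be the value of $\sqrt{W_i}$ just after the $k$-th wake of $i$. Proposition~\ref{prop:Est}(iii) gives
\begin{align*}
z_1\leq c_4\mathcal{E}(0),\qquad z_{k+1}\leq\lambda z_k+c_4e^{-c_2k}\mathcal{E}(0)
\end{align*}
for a constant $c_4$. Since $W_i$ does not increase between wakes, \eqref{eqn:GES} follows for any $\lambda_1<\min\{c_2,-\log\lambda\}$.
\end{proof}

The flow and jump sets of the closed loop are closed, and its flow map is continuous. Its jump map is nonempty, locally bounded and has a closed graph, because both actions are allowed at every threshold. These are the hybrid basic conditions. By \eqref{eqn:GES}, the compact set $\mathcal{A}$ is globally asymptotically stable, so the robustness theorem of~\cite[Theorem 6.30 and Lemma 7.20]{GoeSanTee} applies. That is, for any compact set of initial states and any $\delta>0$, all sufficiently small perturbations preserve the nominal $\mathcal{KL}$ bound up to an additive $\delta$. This covers small measurement noise, gyro errors, disturbance moments and clock drift.

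Propositions~\ref{prop:Obs} and~\ref{prop:GES} combine to give the main result.

\begin{prop}\label{prop:Main}
For a network of $N\leq n$ agents, the following statements are equivalent.
\begin{enumerate}
\item[(i)] Some protocol synchronizes the network, for some inertias that depend only on the type.
\item[(ii)] The network is twist-free.
\item[(iii)] For all inertias, the protocol of this section synchronizes the network and satisfies \eqref{eqn:GES}.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{prop:Obs} shows that (i) implies (ii), and Proposition~\ref{prop:GES} shows that (ii) implies (iii). Statement (iii) contains (i).
\end{proof}

Compared with~\cite{MayShe,BouTay}, the graph may be directed and may contain cycles, and the class of networks cannot be enlarged.

\section{Examples}\label{sec:Ex}

The criterion can be tested in polynomial time. Fix $r\in V_0$. For each other $j\in V_0$, generate the pairs $(r\pt w,j\pt w)$, and discard $j$ if some pair has unequal types. Compute the least equivalence relation $\approx$ that is preserved by ports and is such that $x\approx x'$ implies $z\approx z'$ for any two generated pairs $(x,z),(x',z')$. Discard $j$ if types conflict or if $r\approx j$.

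If $j$ survives, the pairs define a nontrivial symmetry of $V_0/{\approx}$, as in the proof of Proposition~\ref{prop:Frame}. Conversely, a congruence with a symmetry that takes $[r]$ to $[j]\neq[r]$ contains $\approx$, so $j$ survives. A rooted network is therefore twist-free exactly when every $j$ is discarded.

\emph{Case (i): rings and double covers.} Consider a ring of identical agents, each with a clockwise port and a counterclockwise port. It has a rotational symmetry, so it cannot be synchronized globally. More generally, take two copies of any connected undirected network with a cycle, and cross the two copies of one link of that cycle. The result is connected, looks locally like the original, and has a symmetry that exchanges the copies.

\emph{Case (ii): leaders.} A nontrivial symmetry of a quotient of $V_0$ moves every class. So a rooted network is twist-free if some type occurs exactly once in $V_0$. This includes every leader--follower digraph with a spanning tree. A leader without ports that starts with $\Omega_i=0$, $q_i=1$ and $h_i=0$ never moves, and all followers converge to it globally and exponentially.

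\emph{Case (iii): oriented links.} Consider a connected undirected graph with $M$ links, each given an arbitrary orientation. Let the type record, for each port, the orientation of the link and the port number at its other end. The two ports of a link then induce mutually inverse bijections between the classes of any congruence. So all classes have the same size, and this size divides both $N$ and $M$. The orbits of a nontrivial symmetry of a quotient would give a congruence with classes of size at least two. Hence the network is twist-free whenever
\begin{align*}
\gcd(N,M)=1.
\end{align*}
Trees are the special case $M=N-1$.

\emph{Case (iv): one random bit.} In any rooted network, append an independent fair bit to the type of each agent, and let $N_0=|V_0|$. If $j$ survives the test above, the pairs $(r\pt w,j\pt w)$ consist of distinct agents with equal bits, and they cover $V_0$. The graph formed by these pairs has at most $N_0/2$ components, so this event has probability at most $2^{-N_0/2}$. The network is thus twist-free with probability at least $1-N_02^{-N_0/2}$.

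\emph{Case (v): synchronization without a leader.} Take six identical agents on the complete graph. Split its links into five perfect matchings, and let port $a$ be the link in the $a$-th matching. If all agents start in the same state, they remain identical along the prompt solution of any protocol. So neither a leader nor a spanning tree can be elected.

This network is nevertheless twist-free. Its ports are permutations, so the classes of a congruence have equal size. A class that contains $i$ and $i\pt a$ is preserved by port $a$, which has no fixed point. This excludes size three. If $\{i,j\}$ is a class, two of the four other ports, say $b$ and $c$, send it to the same class. The matchings $b,c$ then contain a four-cycle, and both must contain the link between the two remaining agents. This excludes size two.

The only quotients are therefore a single agent and the network itself. A nontrivial symmetry of the latter would have a power with orbits of size two or three, and these orbits would form a congruence. By Proposition~\ref{prop:GES}, the six bodies synchronize from every initial state. The same construction with four agents has a nontrivial symmetry, and cannot be synchronized globally.

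\section{Conclusions}

Global attitude synchronization from relative measurements is possible exactly on twist-free networks. On all of them, one hybrid controller achieves it robustly and exponentially. The result is for fixed graphs, and it uses a bound on the number of agents. The controller has not been optimized: its stored trees can be exponentially large in $n$, and the proved rate can be exponentially small. It remains open whether the same criterion can be met with small messages or with sensing alone, and what replaces it for switching graphs.

\appendix[Proof of Proposition \ref{prop:Est}]

(i) Let $e$ be a unit quaternion of one working frame of $S$ at time $t_0$. Represent each $F_i(t_0)$, $i\in S$, by the unit quaternion $f_i$ with $\langle f_i,e\rangle>0$. These points lie within spherical distance $1/2$ of $e$, so the spherical distance between $f_i$ and $f_j$ is $d(F_i,F_j)/2$. The update \eqref{eqn:avg} replaces $f_i$ by the normalization of $f_i+\sum_af_{i\pt a}$.

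A spherical cap of radius less than $\pi/2$ is closed under normalized positive combinations. All later points therefore lie in the spherical convex hull of the initial ones. Applying the same property of caps twice shows that this hull has the same diameter as the initial set. This proves (i).

(ii) Use the central projection $x_i=f_i/\langle f_i,e\rangle$. It is bi-Lipschitz on the cap of radius $1/2$ about $e$, with absolute constants. The update makes $x_i^+$ a convex combination of $x_i$ and the $x_{i\pt a}$, with weights proportional to $\langle f_j,e\rangle\in[1/2,1]$. Each weight is at least $1/(2n)$. The rest is the usual argument for asynchronous averaging~\cite{TsiBerAth}.

Fix $r\in V_0\subset S$, and express each $x_i$ as a convex combination of the values at the start of a block of $n$ rounds. Suppose that an agent gives weight at least $\beta$ to the starting value of $r$ at the beginning of a round. It then gives weight at least $\beta/(2n)$ throughout the round, and any agent that points to it gives weight at least $\beta/(2n)^2$ at the end. After $n$ rounds, every agent gives weight at least $(2n)^{-2n}$. So the Euclidean diameter of the $x_i$ is multiplied by at most $1-(2n)^{-2n}$ in each block, which proves (ii).

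(iii) We drop the index $i$. Since $\|q-1\|^2=2(1-q_0)$ and $\dot q_0=\frac12\Omega^Tq_v$, equations \eqref{eqn:dyn}, \eqref{eqn:u} and \eqref{eqn:flow} give
\begin{align*}
\dot W=-k_\Omega\|\Omega\|^2.
\end{align*}
Consider the ratio $W(1)/W(0)$ over a flow of unit duration with $q_0(0)\geq0$ and $W(0)>0$. It is less than one. Otherwise $\Omega\equiv0$, which forces $q_v=0$, $q=1$ and $W=0$.

For large $W(0)$, the ratio is bounded away from one, because $\dot W\leq-c(W-4k_R)$ with $c=2k_\Omega/\|J\|$. For small $W(0)$, it differs by a term that tends to zero from the corresponding ratio for the linearization
\begin{align*}
J\dot\Omega=k_Rq_v-k_\Omega\Omega,\qquad \dot q_v=-\tfrac12\Omega.
\end{align*}
That ratio is less than one by the same argument, and uniformly so by homogeneity. The remaining initial states form a compact set. Hence the ratio is at most $\lambda^2$ for some $\lambda<1$.

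At a wake, $q^+=\pm qp$ for a unit quaternion $p$ with $\|p-1\|\leq\frac12d(F,F^+)$. Rule 5 chooses the sign that minimizes $\|q^+-1\|$, so
\begin{align*}
\|q^+-1\|\leq\|q-1\|+\tfrac12d(F,F^+).
\end{align*}
Since $\Omega$ does not jump, the last assertion follows from the triangle inequality. \hfill$\square$

\end{document}
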